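# Sewing-factorization for arbitrary sewings of conformal blocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $V$ be an $\mathbb N$-graded $C_2$-cofinite vertex operator algebra. Gui and Zhang proved that sewing conformal blocks on two disjoint surfaces is a coend. They asked whether self-sewing is a left exact coend. We prove that every sewing, including self-sewing, is a left exact coend if and only if $V$ is a direct sum of simple vertex operator algebras. Neither rationality nor self-duality is assumed. A main step is to show that the contragredient of a simple $V$ is always invertible, which removes self-duality from McRae's rigidity theorem.

## 1. Introduction

Throughout, $V=\bigoplus_{k\ge0}V(k)$ is a $C_2$-cofinite vertex operator algebra (VOA). Let $\mathcal C_n$ be the category of grading-restricted generalized $V^{\otimes n}$-modules, and put $\mathcal C=\mathcal C_1$. A prime denotes the contragredient. A *surface* is a compact, possibly disconnected, Riemann surface with marked points and local coordinates. We write $\mathrm{CB}_X(W)$ for the space of conformal blocks, denoted $\mathscr T^*_X(W)$ in [GZ3].

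A *sewing datum* consists of:

- a surface $\widetilde X$ with marked points $x_1,\dots,x_n$ and $y_1,y_1',\dots,y_R,y_R'$;
- disjoint coordinate discs of radii $r_j,r_j'$ at $y_j,y_j'$, containing no $x_i$;
- moduli $0<|p_j|<r_jr_j'$ with chosen arguments.

Let $X$ be obtained by sewing each $y_j$ to $y_j'$. We assume that every component of $X$ contains some $x_i$. The oriented graph $\Gamma$ has the components of $\widetilde X$ as vertices, and an edge from the component of $y_j$ to that of $y_j'$ for each $j$.

Place $W\in\mathcal C_n$ at the $x_i$, place $M\in\mathcal C_R$ at the $y_j$, and place $M'$ at the $y_j'$. By [GZ2, Thm. 4.9], contraction over dual homogeneous bases converges and defines maps
$$
\begin{gathered}
\sigma_M:\mathrm{CB}_{\widetilde X}(W\otimes M\otimes M')\to \mathrm{CB}_X(W),\\
\sigma_M(\psi)(w)=\sum_\alpha\psi\big(w\otimes p_1^{L_1(0)}\cdots p_R^{L_R(0)}e_\alpha\otimes \check e_\alpha\big).
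\end{gathered}
$$
They are natural in $W$ and dinatural in $M$. For fixed $W$, one can ask whether $\sigma$ is a coend in the category $\mathrm{Vect}$ of finite-dimensional vector spaces. Letting $W$ vary, we call $\sigma$ a *left exact coend* if it is a coend in the category of left exact contravariant linear functors $\mathcal C_n\to\mathrm{Vect}$. This is Lyubashenko's gluing axiom for non-semisimple modular functors [Ly, FS].

### Previous results

- For rational $V$, factorization holds for all sewings [DGT, Gui].
- For general $V$, Gui and Zhang proved that $\sigma$ is a coend in $\mathrm{Vect}$ for *disjoint* sewing [GZ3, Thm. 3.7]. Here $\widetilde X=F_1\sqcup F_2$, all $y_j$ lie on $F_1$, all $y_j'$ lie on $F_2$, and $W=W_1\otimes W_2$.
- In [GZ3, §0.2] they conjectured that self-sewing is a left exact coend when $V$ is self-dual and $V(0)=\mathbb C\mathbf 1$. They left open what to expect without self-duality. In [GZ4] they described vacuum torus blocks by pseudo-traces.
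- McRae [M3], building on Etingof–Penneys [EP], proved that $\mathcal C$ is rigid when $V$ is simple and *self-dual*.
- Wang and Yang [WY] proved invertibility of $V'$ and rigidity for simple $V$ without self-duality. They assume a modular invariance condition which they show is equivalent to *rationality*.

### New results

**Theorem A.** *The following are equivalent.*

(a) *$V$ is a direct sum of simple VOAs.*

(b) *$\mathcal C$ is rigid.*

(c) *For every sewing datum and every projective $W$, $\sigma$ is a coend in $\mathrm{Vect}$.*

(d) *For every sewing datum, $\sigma$ is a left exact coend:*
$$\oint^{M\in\mathcal C_R}\mathrm{CB}_{\widetilde X}(-\otimes M\otimes M')\;\cong\;\mathrm{CB}_X(-).$$

(e) *For some modulus, $\sigma$ is a left exact coend for the torus datum: $\widetilde X=\mathbb P^1$ and $(x_1,y_1,y_1')=(1,0,\infty)$, with standard coordinates.*

A self-dual $V$ with $V(0)=\mathbb C\mathbf 1$ is simple, so Theorem A proves the conjecture of Gui and Zhang. It also settles the non-self-dual case. For example, (d) fails for the $C_2$-cofinite triplet algebra $\mathcal W_{2,3}$ [AM], which has $V(0)=\mathbb C\mathbf 1$ and is not simple.

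The implication (a)$\Rightarrow$(b) comes from the next theorem, which is new when $V$ is neither rational nor self-dual.

**Theorem B.** *If $V$ is simple, then $V'$ is an invertible object of $\mathcal C$, and $\mathcal C$ is rigid.*

For fixed $W$ we prove the following. The coend theorem of [GZ3] is the case of part (i) in which $h$ takes two values.

**Theorem C.** *The family $\sigma$ is a coend in $\mathrm{Vect}$ in each of these cases.*

(i) *$V$ is arbitrary, there is an integer function $h$ on the vertices of $\Gamma$ that increases by $1$ along each edge, and $W=\bigotimes_kW_k$ is an external product over the level sets of $h$.*

(ii) *$\mathcal C$ is rigid, $W=\bigotimes_vW_v$ is an external product over the vertices of $\Gamma$, and every component of $X$ contains a point $x_i$ at which the relevant $W_v$ has a projective $V$-module as a tensor factor.*

Section 7 extends sewing-factorization to all derived functors of conformal blocks.

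## 2. Results used

**(K1)** The category $\mathcal C_n$ is finite abelian, and its objects are exactly the weak modules of finite length [Mi, Hu, M1]. The external tensor product identifies $\mathcal C_{m+n}$ with the Deligne product of $\mathcal C_m$ and $\mathcal C_n$ [M2]. Fix a projective generator $G$ of $\mathcal C$ and put $A=\mathrm{End}(G)^{\mathrm{op}}$. Then $G^{\otimes n}$ is a projective generator of $\mathcal C_n\simeq A^{\otimes n}\text{-mod}$.

**(K2)** The category $(\mathcal C,\boxtimes)$ is braided monoidal with unit $V$ and a twist, and $\mathrm{Hom}(M\boxtimes N,V')\cong\mathrm{Hom}(M,N')$ [HLZ, Hu, ALSW].

Put $O=\mathbb C[z^{\pm1},(z-1)^{-1}]$ and $Y^o(v,z)=Y(e^{zL(1)}(-z^{-2})^{L(0)}v,z^{-1})$. Then $\mathrm{Hom}(M_1\boxtimes M_0,M_\infty')$ is the space of conformal blocks on $(\mathbb P^1;0,1,\infty)$. These are the trilinear forms $\phi$ such that, for all $s\in V\otimes O$,
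$$
\begin{aligned}
&\phi\big(\mathrm{Res}_tY(s(t),t)m_0,m_1,m_\infty\big)+\phi\big(m_0,\mathrm{Res}_tY(s(1+t),t)m_1,m_\infty\big)\\
&\qquad=\phi\big(m_0,m_1,\mathrm{Res}_zY^o(s(z),z)m_\infty\big).
\end{aligned}\tag{1}
$$
Expansions are in $\mathbb C((t))$ on the left and in $\mathbb C((z^{-1}))$ on the right.

**(K3)** The functor $\mathrm{CB}_F$ is left exact with finite-dimensional values. Up to isomorphism it does not depend on the local coordinates. Adding a point labelled by $V$ does not change it, the isomorphism being insertion of $\mathbf 1$ (*propagation*). See [GZ1, GZ2] and [GZ3, Thm. 1.22].

Divide the marked points of $F$ into inputs and outputs, with an input on each component. There is a *fusion product* $\boxtimes_FW$ with
$$\mathrm{Hom}(\boxtimes_FW,U')\cong\mathrm{CB}_F(W\otimes U)$$
naturally, where $W$ sits at the inputs and $U$ at the outputs. The identity morphism corresponds to the *canonical block*. Fusion products take disjoint unions and external products to external products [GZ3, Thms. 1.21, 1.24].

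**(K4)** [GZ3, Thm. 3.5] Let $X$ be obtained by sewing all outputs of $F$ to points of a disjoint surface $H$, each of whose components has a marked point. Sewing with the canonical block is an isomorphism
$$\mathrm{CB}_H(\boxtimes_FW\otimes U)\to\mathrm{CB}_X(W\otimes U).$$

**(K5)** [Zh; DLM, Thms. 5.4, 6.5, 8.1] The operators $Y[v,z]=Y(e^{zL(0)}v,e^z-1)=\sum v[k]z^{-k-1}$ define a VOA structure on $V$, graded by $L[0]=L(0)+\frac12L(1)-\frac16L(2)+\cdots$. Let $V$ be simple and put
$$Z(v,\tau)=\mathrm{tr}_V\,o(v)q^{L(0)-c/24},\qquad q=e^{2\pi i\tau},$$
where $o(v)$ is the weight-preserving mode. This converges on the upper half-plane. If $L[0]v=kv$, then
$$\tau^{-k}Z(v,-1/\tau)\in\mathcal R[\tau].$$
Here $\mathcal R$ consists of finite sums of convergent series $\sum_{m\ge0}c_mq^{r+m}$ with $r\in\mathbb C$. The powers of $\tau$ are linearly independent over $\mathcal R$ [GZ3, Prop. 1.2].

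**(K6)** A monoidal category is an *r-category* if $\mathrm{Hom}(M\boxtimes N,\mathbb 1)\cong\mathrm{Hom}(M,DN)$ naturally for an anti-equivalence $D$. A finite abelian braided r-category with simple unit and a twist is rigid. This is [M3, Cor. 1.2], since twists correspond to pivotal structures [BD, Prop. 7.1].

## 3. Proof of Theorem B

In this section $V$ is simple and $K=V'$. As in the rational case [WY], we correct $L(1)$ by a weight-one vector and then twist by an operator of the kind introduced by Li [Li1]. The main new point is Proposition 3.3, which shows that the obstruction to the correction vanishes without rationality.

### 3.1. Correcting $L(1)$

Weight-zero fields commute. So $V(0)$ is a finite-dimensional commutative algebra under $fg=f_{-1}g$, and $Y(fg,z)=Y(f,z)Y(g,z)$.

This algebra is local (cf. [DM]). Indeed, if $e$ is idempotent, differentiating $Y(e,z)^2=Y(e,z)$ shows that $Y(e,z)$ is constant. It then commutes with all modes, so it is a scalar.

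Let $\mathfrak m$ be the maximal ideal of $V(0)$. Let $\varepsilon\in K$ be the functional that sends $\mathbf 1$ to $1$ and kills $\mathfrak m$ and all $V(k)$ with $k>0$. For $a\in V(1)$, the mode $a_0$ is a derivation, so it preserves the nilradical $\mathfrak m$. Hence
$$\varepsilon\circ a_0=0.\tag{2}$$
For $a,b\in V(1)$ put
$$\kappa(a,b)=\varepsilon(a_1b),\qquad \lambda(a)=\varepsilon(L(1)a).$$
The form $\kappa$ is symmetric, by skew-symmetry of $Y$. In the next three statements, $a$ lies in the radical of $\kappa$. Equivalently, $\varepsilon\circ a_1=0$.

**Lemma 3.1.** *The mode $a_0$ is nilpotent on each $V(k)$.*

*Proof.* Put $(v|u)=\sum_m\varepsilon(v_mu)$, a finite sum. We have
$$[a_0,Y(v,z)]=Y(a_0v,z),\qquad [a_1,Y(v,z)]=Y(a_1v,z)+zY(a_0v,z).$$
Applying these to $u$, then applying $\varepsilon$ and setting $z=1$, gives
$$(a_0v|u)+(v|a_0u)=0,\qquad (v|a_0u)=(a_1v|u)+(v|a_1u).\tag{3}$$
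Let $V^\mu$ be the generalized $\mu$-eigenspace of $a_0$. It is graded, and by (3) it pairs only with $V^{-\mu}$.

Suppose $V^\mu\ne0$ for some $\mu\neq0$. For any $u\neq0$ the vectors $v_mu$ span $V$, by simplicity [LL, §4.5]. So there are homogeneous $v\in V^{-\mu}$ and $\tilde u\in V^\mu$ with $(v|\tilde u)\ne0$. Choose them of minimal total weight.

Write $\tilde u=a_0u$ with $u\in V^\mu$ of the same weight. Since $a_1$ lowers weights, minimality gives $(a_1v|u)=(v|a_1u)=0$. This contradicts (3). ∎

**Lemma 3.2.** *Let $S$ be the vertex subalgebra generated by $a$ and $\mathfrak m$. For $s,t\in S$ and $k\ge0$,*
$$\varepsilon(Y(s,z)t)=\varepsilon(s)\varepsilon(t),\qquad \mathrm{tr}_{V(k)}\,o(s)=\varepsilon(s)\dim V(k).$$

*Proof.* Let $E$ be a graded-simple subquotient of the graded $S$-module $V$. A homogeneous $S$-endomorphism of $E$ is zero or bijective. Since $E$ is bounded below with finite-dimensional pieces, such an endomorphism vanishes if its degree is nonzero, and is a scalar otherwise.

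For $f\in\mathfrak m$ we have $[a_i,f_j]=(a_0f)_{i+j}$. If $Y_E(a_0f,z)=0$, the modes of $f$ are therefore $S$-endomorphisms of $E$, so $Y_E(f,z)$ is a scalar. That scalar is zero because $f$ is nilpotent. By Lemma 3.1 and induction, $Y_E(f,z)=0$ for every $f\in\mathfrak m$.

Next, $a_1a\in\mathfrak m$ and $a_0a=\frac12L(-1)a_1a$. So the modes of $a$ commute on $E$, and $Y_E(a,z)=\gamma z^{-1}$ for a scalar $\gamma$. By Lemma 3.1, $\gamma=0$.

Thus the graded ideal $S^+$ of $S$ generated by $a$ and $\mathfrak m$ acts as zero on every such $E$.

Fix $k$. Then $V$ has a finite filtration by graded $S$-submodules whose quotients are either graded-simple or zero in degree $k$. To construct it, choose a graded submodule $E_1$ with $E_1(k)$ nonzero of least dimension, and replace $E_1$ by the submodule generated by $E_1(k)$. Let $E_2$ be the sum of the graded submodules of $E_1$ vanishing in degree $k$. Then $E_1/E_2$ is graded-simple. Repeat with $V/E_1$.

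In particular some $E$ exists, so $\mathbf 1\notin S^+$. Hence $S=\mathbb C\mathbf 1\oplus S^+$ and $S^+=\ker\varepsilon|_S$. This gives the first identity. Computing the trace on the filtration gives the second. ∎

**Proposition 3.3.** *The functional $\lambda$ vanishes on the radical of $\kappa$.*

*Proof.* The vector $\tilde a=a+\frac12L(1)a$ lies in $S$ and has $L[0]$-weight $1$. Put $\gamma=\varepsilon(\tilde a)=\lambda(a)/2$. The vector $v_k=\tilde a[-1]^k\mathbf 1$ lies in $S$ and has $L[0]$-weight $k$.

By Lemma 3.2, $\varepsilon(Y[\tilde a,z]t)=\gamma\,\varepsilon(t)$ for $t\in S$. Hence $\varepsilon(v_k)=\gamma^k$, and the same lemma gives
$$Z(v_k,\tau)=\gamma^kZ(\mathbf 1,\tau).$$
By (K5), $g(\tau)=Z(\mathbf 1,-1/\tau)$ is a nonzero element of $\mathcal R[\tau]$, and $\gamma^k\tau^{-k}g\in\mathcal R[\tau]$ for every $k$. A nonzero polynomial is not divisible by every power of $\tau$. Therefore $\gamma=0$. ∎

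**Corollary 3.4.** *There is $b\in V(1)$ with $(L(-1)+b_{-1})\varepsilon=0$ in $K$.*

*Proof.* By Proposition 3.3 we can choose $b$ with $\lambda=\kappa(b,\cdot)$. Put $f=L(1)b$. For $v\in V(1)$, the definition of the contragredient gives
$$\langle L(-1)\varepsilon,v\rangle=\lambda(v),\qquad \langle b_{-1}\varepsilon,v\rangle=-\kappa(b,v)-\varepsilon(f_0v).$$
Finally $f_0v=-v_0f$, which is killed by $\varepsilon$ by (2). ∎

### 3.2. A gauge transformation

If $O_1$ is a commutative algebra with a derivation, then $V\otimes O_1$ is a vertex algebra with
$$(v\otimes f)_m(u\otimes g)=\sum_{k\ge0}v_{m+k}u\otimes \frac{f^{(k)}g}{k!}.$$
Every weak $V$-module is a $V\otimes\mathbb C((z))$-module through $s\mapsto Y(s(z),z)$.

Take $b$ as in Corollary 3.4 and put
$$T=L(-1)+b_{-1},\qquad \beta(z)=(b\otimes z^{-1})_0=\sum_{k\ge0}(-1)^kz^{-k-1}b_k.$$
The commutator formula reads $[b_{-1},Y(v,z)]=Y(\beta(z)v,z)$. The operator $H=\beta(1)-L(0)$ preserves each finite-dimensional space $\bigoplus_{k\le m}V(k)$. So we may define
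$$\Psi(z)=z^{L(0)}z^{H}.$$
Since $z^{-L(0)}\beta(z)z^{L(0)}=z^{-1}\beta(1)$, we have $\frac{d}{dz}\Psi=\beta\Psi$.

**Lemma 3.5.** *For every $v\in V$,*
$$Y_K(\Psi(z)v,z)\varepsilon\in K[[z]],\qquad \Psi(z)^{\pm1}v\in V[z^{\pm1}].$$

*Proof.* Write $y(z)=Y_K(\Psi(z)v,z)\varepsilon=\sum y_{r,l}z^r(\log z)^l$. The exponents $r$ lie in finitely many sets $r_0+\mathbb N$, and $l$ is bounded. The commutator formula and $T\varepsilon=0$ give $\frac{d}{dz}y=Ty$, that is,
$$r\,y_{r,l}+(l+1)y_{r,l+1}=Ty_{r-1,l}.\tag{4}$$

We claim that a series of this form satisfying (4) and $y_{0,0}=0$ vanishes. Otherwise, choose a nonzero $y_{r,l}$ with $r$ least in its class modulo $\mathbb Z$, and then $l$ greatest. Equation (4) forces $r=0$. If $l>0$, equation (4) at $(0,l-1)$ gives $y_{0,l}=0$. So $l=0$, a contradiction.

Applying the claim to $y-e^{zT}y_{0,0}$ shows that $y=e^{zT}y_{0,0}\in K[[z]]$.

Now let $J=\{s\in V[z^{\pm1}]:Y_K(s(z),z)\varepsilon=0\}$. The annihilating space of a vector in a module is an ideal [LL, §4.5]. So $J$ is a $V$-submodule of $V\otimes\mathbb C[z^{\pm1}]$. As $V$ is simple, $J=V\otimes J_0$ for a subspace $J_0$. But $\mathbf 1\otimes f\in J$ forces $f=0$. Hence $J=0$.

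Write $\Psi(z)v=\sum s_{r,l}(z)z^r(\log z)^l$, where $s_{r,l}\in V[z^{\pm1}]$ and $r$ runs over representatives of $\mathbb C/\mathbb Z$ that include $0$. Since $y\in K[[z]]$, we have $s_{r,l}\in J=0$ unless $(r,l)=(0,0)$. Thus $\Psi(z)$, and hence $z^H$, has Laurent polynomial entries. Substituting $z^{-1}$ for $z$ gives the same for $z^{-H}$, and hence for $\Psi(z)^{-1}$. ∎

**Lemma 3.6.** *The $O$-linear map $\Delta(z)=\Psi(z)\Psi(z-1)^{-1}$ is an automorphism of the vertex algebra $V\otimes O$. The same holds after replacing $O$ by the field of Laurent series at $0$, $1$ or $\infty$.*

*Proof.* The space $\mathcal A=\Psi(z)V$ is the kernel of the derivation $\frac d{dz}-\beta$ of $V[z^{\pm1}]$. So it is a vertex subalgebra. Consider the two maps $\mathcal A\otimes O\to V\otimes O$ given by
$$\mu_0(s\otimes f)=f(z)s(z),\qquad \mu_1(s\otimes f)=f(z)s(z-1).$$
They are vertex algebra homomorphisms, because $\mathbf 1\otimes O$ commutes with everything and translation commutes with $\frac d{dz}$. They are bijective by Lemma 3.5, and $\Delta=\mu_0\mu_1^{-1}$. The argument works for any differential algebra containing $O$. ∎

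*Proof of Theorem B.* Twist modules placed at $0,1,\infty$ by replacing their fields, respectively, with
$$Y(\Delta(t)v,t),\qquad Y(\Delta(1+t)v,t),\qquad Y^o(\Delta(z)v,z).$$
The first two are weak module structures by Lemma 3.6.

For the third, recall that $Y\mapsto Y^o$ is a bijection between weak module structures and right module structures, that is, solutions of the opposite Jacobi identity [Li2, §2]. Multiplying that identity by $f(z_1)g(z_2)$ shows that a right $V$-module is a right $V\otimes\mathbb C((z^{-1}))$-module. So Lemma 3.6 applies again.

Each twist $M\mapsto M^\Delta$ is inverted by twisting with $\Delta^{-1}$, and it preserves finite length. By (K1) it is an autoequivalence of $\mathcal C$. Since $\Delta$ is a bijection of $V\otimes O$, condition (1) is the same for $(M_0,M_1,M_\infty)$ as for $(M_0^\Delta,M_1^\Delta,M_\infty^\Delta)$.

Place $K$ at $0$. As $\Psi(z-1)^{-1}$ is regular at $0$, Lemma 3.5 gives $Y_K(\Delta(z)v,z)\varepsilon\in K[[z]]$. So $\varepsilon$ is a vacuum-like vector of $K^\Delta$, and it defines a nonzero homomorphism $V\to K^\Delta$ [LL, §4.7]. Both modules are simple, so $K^\Delta\cong V$. Therefore, naturally in $M$ and $N$,
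$$\mathrm{Hom}(M\boxtimes K,N')\cong\mathrm{Hom}\big(M^\Delta,(N^\Delta)'\big).$$
By the Yoneda lemma, $-\boxtimes K$ is a composite of equivalences. Hence $M\boxtimes K\cong V$ for some $M$, and $K$ is invertible.

It follows that
$$\mathrm{Hom}(M\boxtimes N,V)\cong\mathrm{Hom}(M\boxtimes N\boxtimes K,K)\cong\mathrm{Hom}\big(M,(N\boxtimes K)'\big).$$
So $\mathcal C$ is an r-category, and it is rigid by (K6). ∎

## 4. Sewing as a trace

Now $V$ is arbitrary. All algebras, and all modules over them, are finite-dimensional.

For a bimodule $B$ over an algebra $\Lambda$, define a dinatural family
$$
\begin{gathered}
t_M:\mathrm{Hom}_\Lambda(B\otimes_\Lambda M,M)\to(B/[\Lambda,B])^*,\\
t_M(f)(b)=\mathrm{tr}\big(m\mapsto f(b\otimes m)\big).
\end{gathered}
$$
Call $B$ *tracial* if $t$ is a coend in the category of all vector spaces.

Fix a sewing datum. By propagation, which commutes with $\sigma$, we may add points labelled by $V$ so that each component of $\widetilde X$ contains some $x_i$. Regard the $x_i$ as inputs and the $y_j,y_j'$ as outputs.

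Put $\Lambda=A^{\otimes R}$, and use the same letter for an object of $\mathcal C_R$ and its $\Lambda$-module. By (K1), $\mathcal C_{2R}$ is equivalent to the category of $\Lambda$-bimodules, with $M'\otimes N$ corresponding to the bimodule $\mathrm{Hom}_{\mathbb C}(M,N)$. Let $B(W)$ be the bimodule corresponding to $\boxtimes_{\widetilde X}W$. It has a right $A$-action for each $y_j$ and a left $A$-action for each $y_j'$. By (K3),
$$\mathrm{CB}_{\widetilde X}(W\otimes M\otimes N')\cong\mathrm{Hom}_\Lambda(B(W)\otimes_\Lambda M,N).\tag{5}$$

**Proposition 4.1.** *There is an isomorphism*
$$\mathrm{CB}_X(W)\cong\big(B(W)/[\Lambda,B(W)]\big)^*,$$
*natural in $W$, which together with (5) identifies $\sigma_M$ with $t_M$.*

*Proof.* Let $\mathfrak N$ be the disjoint union of $R$ copies of $(\mathbb P^1;\infty,0)$. Its blocks on $M'\otimes N$ are the forms $\langle m',f(n)\rangle$ with $f\in\mathrm{Hom}(N,M)$ [GZ3, proof of Thm. 3.4, Step 3].

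The functionals on the bimodule $\mathrm{Hom}_{\mathbb C}(M,N)$ that kill commutators with $\Lambda$ are the maps $g\mapsto\mathrm{tr}(fg)$ with $f\in\mathrm{Hom}_\Lambda(N,M)$.

So the left exact functors $\mathrm{CB}_{\mathfrak N}$ and $B\mapsto(B/[\Lambda,B])^*$ agree naturally on external products. By the universal property of the Deligne product, this identification extends to $\mathcal C_{2R}$. It takes the evaluation pairing $\mathrm{ev}_M$ to the trace on $\mathrm{End}_{\mathbb C}(M)$.

The surface $X$ is also obtained by sewing $y_j,y_j'$ to the two points of the $j$-th sphere of $\mathfrak N$, with moduli whose product is $p_j$ [GZ3, §2.1]. So (K4) gives a natural isomorphism
$$\mathrm{CB}_{\mathfrak N}(\boxtimes_{\widetilde X}W)\cong\mathrm{CB}_X(W).$$

Let a block $\psi$ correspond to $\varphi:\boxtimes_{\widetilde X}W\to M'\otimes M$. Sewing the canonical block with $\mathrm{ev}_M\circ\varphi$ is the same as sewing $\psi$ with $\mathrm{ev}_M$, and this is the series $\sigma_M(\psi)$. On the bimodule side, $\mathrm{ev}_M\circ\varphi$ is $\mathrm{tr}\circ\varphi=t_M(\psi)$. ∎

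**Lemma 4.2.**

1. *A finite direct sum of bimodules is tracial if and only if each summand is.*
2. *Every bimodule over $\mathbb C$ is tracial.*
3. *Let $B_1$ be a $(\Lambda,\Sigma)$-bimodule and $B_2$ a $(\Sigma,\Lambda)$-bimodule. Then $B_1\otimes_\Sigma B_2$ is tracial if and only if $B_2\otimes_\Lambda B_1$ is.*
4. *Let $\Lambda=\Lambda_1\otimes\Sigma$ and $B=Z\otimes_{\mathbb C}B_2$, where the left $\Lambda_1$-action is on $Z$ and all other actions are on $B_2$. Then $B$ is tracial if and only if the $\Sigma$-bimodule $B_2\otimes_{\Lambda_1}Z$ is. The same holds with left and right exchanged.*

*Proof.* Part 1 holds because the construction is additive in $B$. Part 2 holds because the trace identifies $\int^{M\in\mathrm{Vect}}\mathrm{End}(M)$ with $\mathbb C$.

For part 3, consider
$$\int^{M,N}\mathrm{Hom}_\Lambda(B_1\otimes_\Sigma N,M)\otimes\mathrm{Hom}_\Sigma(B_2\otimes_\Lambda M,N).$$
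Integrate first over $N$, or first over $M$. By the co-Yoneda lemma, the maps
$$f\otimes g\mapsto f\circ(1\otimes g),\qquad f\otimes g\mapsto g\circ(1\otimes f)$$
identify this space with the coends for $B_1\otimes_\Sigma B_2$ and for $B_2\otimes_\Lambda B_1$.

The flip $b_1\otimes b_2\mapsto b_2\otimes b_1$ identifies the two commutator quotients. Put $f_{b_1}=f(b_1\otimes-)$ and $g_{b_2}=g(b_2\otimes-)$. The two trace maps give $\mathrm{tr}(f_{b_1}g_{b_2})$ and $\mathrm{tr}(g_{b_2}f_{b_1})$, which are equal.

Part 4 is part 3 with $B_1=Z\otimes\Sigma$, and symmetrically for right actions. ∎

*Proof of Theorem C(i).* Assume that $h$ takes values in $\{0,\dots,m\}$. Let $\Lambda_k$ be the tensor product of the copies of $A$ belonging to edges from level $k-1$ to level $k$. By (K3),
$$B(W)=B_0\otimes_{\mathbb C}\cdots\otimes_{\mathbb C}B_m,$$
where $B_k$ is a $(\Lambda_k,\Lambda_{k+1})$-bimodule and $\Lambda_0=\Lambda_{m+1}=\mathbb C$.

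By Lemma 4.2(4) we may replace $B_0\otimes_{\mathbb C}B_1$ by $B_0\otimes_{\Lambda_1}B_1$ and discard $\Lambda_1$. The result has the same form with one level fewer. After $m$ steps the algebra is $\mathbb C$. So $B(W)$ is tracial, and Proposition 4.1 applies. ∎

## 5. Arbitrary sewing when $\mathcal C$ is rigid

**Lemma 5.1.** *Suppose $\mathcal C$ is rigid. Let $F$ be a surface, and place projective $V$-modules at a set of marked points meeting every component. Let $P$ be their external product, and let $m$ be the number of remaining points. Then $U\mapsto\mathrm{CB}_F(P\otimes U)$ is exact on $\mathcal C_m$.*

*Proof.* By rigidity, $\boxtimes$ is exact. If $Q\in\mathcal C$ is projective, then so is $Q\boxtimes M$, because $\mathrm{Hom}(Q\boxtimes M,-)\cong\mathrm{Hom}(Q,-\boxtimes M^*)$. Hence $Q\boxtimes-$ takes short exact sequences to split ones.

Put $d(U)=\dim\mathrm{CB}_F(P\otimes U)$. First let $U=U_1\otimes\cdots\otimes U_m$. Let $x$ be the point carrying $U_i$, and let $x_0$ be a point of the same component carrying a projective factor $Q$ of $P$.

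A thin neighbourhood of an arc from $x$ to $x_0$ is a disc containing no other marked point. Choose a coordinate identifying it with $\{|z|<r\}$, with $x=0$ and $x_0=1$. Up to a change of local coordinates, $F$ is then obtained by sewing $(\mathbb P^1;0,1,\infty)$ along $\infty$ to the point $x$ of the surface $F_1$ in which $x_0$ is unmarked. By (K4),
$$d(U)=\dim\mathrm{CB}_{F_1}\big((Q\boxtimes U_i)\otimes\cdots\big).$$
So $d$ is additive on short exact sequences in each $U_i$ separately.

For general $U$, let $\bar d(U)$ be the sum of $d$ over the composition factors of $U$. External products of simple modules are simple, so $d=\bar d$ on external products. For a submodule $U_0\subset U$, left exactness gives
$$d(U)\le d(U_0)+d(U/U_0).$$
Hence $d\le\bar d$ always, and equality for $U$ forces equality for all quotients of $U$.

Every object is a quotient of an external product, so $d=\bar d$ everywhere. A left exact functor whose dimension is additive is exact. ∎

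*Proof of Theorem C(ii).* By (K3), $B(W)=\bigotimes_vB_v$, where $B_v$ carries one left or right $A$-action for each half-edge at $v$. We claim:

(α) Each $B_v$ becomes projective when the action of any one half-edge is forgotten.

(β) Each connected component of $\Gamma$ contains a vertex $v$ with $B_v$ projective.

If the component $v$ carries a projective insertion, then $\mathrm{Hom}(B_v,-)$ is exact by (K3) and Lemma 5.1. This proves (β).

For (α), the right adjoint of forgetting one action is $U\mapsto A^*\otimes U$. The injective module $A^*$ corresponds to $Q'$ for some projective $Q\in\mathcal C$. So
$$\mathrm{Hom}(B_v,A^*\otimes U)\cong\mathrm{CB}_v(W_v\otimes Q\otimes U'),$$
which is exact in $U$ by Lemma 5.1.

We now show that any such product over an oriented graph is tracial if it satisfies (α) and (β). We use induction on the number of edges. The case of no edges is Lemma 4.2(2).

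Otherwise, (β) gives a non-isolated vertex $v$ with $B_v$ projective. By Lemma 4.2(1) we may assume that $B_v$ is free of rank one. It is then a tensor product of copies of $A$, one for each half-edge. Split $v$ into univalent vertices, each carrying $A$. Conditions (α) and (β) persist.

Let $u$ be one of the new vertices, joined by an edge $e$ to a vertex $w\neq u$. Apply Lemma 4.2(4) with $Z=B_u=A$. This deletes $u$ and $e$, and forgets the $e$-action on $B_w$. By (α), the new $B_w$ is projective. So (α) and (β) hold for a graph with one edge fewer, which completes the induction.

The theorem follows from Proposition 4.1. ∎

## 6. Proof of Theorem A

**(a)$\Rightarrow$(b).** If $V=\bigoplus V_i$ with each $V_i$ simple, then $\mathcal C$ is the product of the monoidal categories of $V_i$-modules. Apply Theorem B.

**(b)$\Rightarrow$(c).** By the proof of Theorem C(ii), $B(G^{\otimes n})$ is tracial. Every projective $W$ is a summand of a finite sum of copies of $G^{\otimes n}$. Apply Lemma 4.2(1) and Proposition 4.1.

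**(c)$\Rightarrow$(d).** Let $\rho_M:\mathrm{CB}_{\widetilde X}(-\otimes M\otimes M')\to\mathcal F$ be a dinatural family with $\mathcal F$ left exact. For each projective $W$ there is a unique $e_W$ with $\rho_M=e_W\circ\sigma_M$ for all $M$. By uniqueness, $e_W$ is natural in projective $W$.

Projective presentations show that restriction to projective objects is fully faithful on left exact contravariant functors. So $e$ extends uniquely to $\mathcal C_n$, and $\rho_M=e\circ\sigma_M$ holds everywhere.

**(d)$\Rightarrow$(e)** is immediate.

**(e)$\Rightarrow$(a).** Let $I$ be an ideal of $V$. For $M\in\mathcal C$, let $IM$ be the submodule spanned by all $u_km$ with $u\in I$, and put $\overline M=M/IM$. The functor $M\mapsto\overline M$ is right exact. Since $I$ is stable under $L(0)$ and $L(1)$, it acts as zero on a module exactly when it acts as zero on the contragredient.

*Step 1: blocks descend.* Let $\psi\in\mathrm{CB}_{\widetilde X}(W\otimes M\otimes N')$. Fix $w\in W$, $m\in M$, $u\in I$ and $\xi\in(\overline N)'\subset N'$.

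Apply (1) to $s=u\otimes z^k(1-z)^l$, with $l$ so large that the term at $1$ vanishes for all $k$. The term at $\infty$ vanishes because $I$ kills $\xi$. Hence
$$\sum_{i=0}^l(-1)^i\binom li\,\psi(w\otimes u_{k+i}m\otimes\xi)=0\qquad(k\in\mathbb Z).$$
Descending induction on $k$ gives $\psi(w\otimes u_km\otimes\xi)=0$. So $\psi$ induces a block $\overline\psi$ on $W\otimes\overline M\otimes(\overline N)'$, naturally in $W$, $M$ and $N$.

*Step 2: the functor $M\mapsto\overline M$ is exact.* By Step 1, the maps $\psi\mapsto\sigma_{\overline M}(\overline\psi)$ are dinatural in $M$ and natural in $W$. By (e), there is an endomorphism $e$ of $\mathrm{CB}_X$ with
$$e(\sigma_M(\psi))=\sigma_{\overline M}(\overline\psi).$$

Take $W=V$. Propagation identifies $\mathrm{CB}_{\widetilde X}(V\otimes M\otimes N')$ with $\mathrm{Hom}(M,N)$, so $B(V)\cong A$ by (5). The identity of $M$ corresponds to the block
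$$\psi_M(v\otimes m\otimes\xi)=\langle\xi,Y(v,1)m\rangle,$$
and $\overline{\psi_M}=\psi_{\overline M}$. By Proposition 4.1, $\sigma_M(\psi_M)$ is the character $\chi_M$ of the $A$-module $M$. Thus $e(\chi_M)=\chi_{\overline M}$.

Characters are additive on short exact sequences and $e$ is linear. So $M\mapsto\chi_{\overline M}(1)$, the dimension of the $A$-module $\overline M$, is additive. The right exact functor $M\mapsto\overline M$ is therefore exact. Equivalently,
$$M_1\cap IM=IM_1\quad\text{for every submodule }M_1\subset M.\tag{6}$$

*Step 3: $I$ has a complement.* Let $J=(IV')^\perp\subset V$. The ideal $I$ acts as zero on $J\cong(V'/IV')'$ and on $I^\perp=(V/I)'$.

Applying (6) to $I^\perp\subset V'$ gives $I^\perp\cap IV'=0$. Taking annihilators, $I+J=V$. Applying (6) to $J\subset V$ gives $J\cap I=0$.

So every ideal of $V$ has a complement, and $V$ is a direct sum of simple VOAs. ∎

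**Remark.** Projectivity cannot be dropped from (c) unless $\mathcal C$ is semisimple. For the torus datum and $W=V$, the maps $f\mapsto\mathrm{tr}(f|_{\mathrm{soc}\,M})$ on $\mathrm{End}_A(M)$ are dinatural. If they factor through $\sigma$, then $\dim\mathrm{soc}\,M$ depends only on $\chi_M$. Comparing $M$ with its semisimplification gives $\mathrm{soc}\,M=M$.

## 7. Two consequences

Let $V$ be a direct sum of simple VOAs.

**Corollary 7.1.** *Let $\pi:P\to W$ be an epimorphism with $P$ projective. For every sewing datum and every $\phi\in\mathrm{CB}_X(W)$, there are $M\in\mathcal C_R$ and $\psi\in\mathrm{CB}_{\widetilde X}(P\otimes M\otimes M')$ with $\phi\circ\pi=\sigma_M(\psi)$.*

*Proof.* By Theorem A(c), the images of the $\sigma_M$ span $\mathrm{CB}_X(P)$. A finite sum of sewn blocks is a single sewn block for the direct sum of the modules. ∎

In particular, every torus pseudo-trace becomes an ordinary trace of an intertwining operator after pullback to the projective cover of $V$.

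Let $\mathrm{CB}^i_X$ be the derived functors of $\mathrm{CB}_X$, computed from projective resolutions in $\mathcal C_n$.

**Corollary 7.2.** *Suppose each component of $\widetilde X$ contains some $x_i$ and some sewing point. Then, for all $i\ge0$ and naturally in $W$,*
$$\mathrm{CB}^i_X(W)\cong HH_i\big(A^{\otimes R},B(W)\big)^*.$$
*For disjoint sewing of $F_1$ and $F_2$ this gives*
$$\mathrm{CB}_X^i(W_1\otimes W_2)\cong\mathrm{Ext}^i_{\mathcal C_R}\big(\boxtimes_{F_2}W_2,(\boxtimes_{F_1}W_1)'\big).$$
*For the torus it gives $\mathrm{CB}^i_X(V)\cong HH_i(A)^*$.*

The degree-zero cases of the last two formulas are due to Gui and Zhang ([GZ3, Thm. 3.4] and [GZ4]).

*Proof.* By Lemma 5.1, the functor
$$W\mapsto\mathrm{Hom}\big(\boxtimes_{\widetilde X}W,(G^{\otimes2R})'\big)\cong\mathrm{CB}_{\widetilde X}(W\otimes G^{\otimes 2R})$$
is exact. Since $(G^{\otimes2R})'$ is an injective cogenerator, $B$ is exact. The same lemma shows that $B(G^{\otimes n})$ is projective.

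So $B$ takes a projective resolution of $W$ to a projective bimodule resolution of $B(W)$. Apply Proposition 4.1 termwise. The special cases follow from $HH_i(\Lambda,\mathrm{Hom}_{\mathbb C}(M,N))^*\cong\mathrm{Ext}^i_\Lambda(N,M)$ and from $B(V)\cong A$ for the torus. ∎

## References

[ALSW] R. Allen, S. Lentner, C. Schweigert, S. Wood, *Duality structures for module categories of vertex operator algebras and the Feigin Fuchs boson*, arXiv:2107.05718.

[AM] D. Adamović, A. Milas, *On W-algebras associated to (2,p) minimal models and their representations*, IMRN (2010).

[BD] M. Boyarchenko, V. Drinfeld, *A duality formalism in the spirit of Grothendieck and Verdier*, Quantum Topol. 4 (2013).

[DGT] C. Damiolini, A. Gibney, N. Tarasca, *On factorization and vector bundles of conformal blocks from vertex algebras*, Ann. Sci. Éc. Norm. Supér. 57 (2024).

[DLM] C. Dong, H. Li, G. Mason, *Modular-invariance of trace functions in orbifold theory and generalized Moonshine*, Comm. Math. Phys. 214 (2000).

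[DM] C. Dong, G. Mason, *Local and semilocal vertex operator algebras*, J. Algebra 280 (2004).

[EP] P. Etingof, D. Penneys, *Rigidity of non-negligible objects of moderate growth in braided categories*, arXiv:2412.17681.

[FS] J. Fuchs, C. Schweigert, *Coends in conformal field theory*, Contemp. Math. 695 (2017).

[Gui] B. Gui, *Convergence of sewing conformal blocks*, Commun. Contemp. Math. 26 (2024).

[GZ1] B. Gui, H. Zhang, *Analytic conformal blocks of $C_2$-cofinite vertex operator algebras I*, arXiv:2305.10180.

[GZ2] B. Gui, H. Zhang, *Analytic conformal blocks of $C_2$-cofinite vertex operator algebras II*, arXiv:2411.07707.

[GZ3] B. Gui, H. Zhang, *Analytic conformal blocks of $C_2$-cofinite vertex operator algebras III: The sewing-factorization theorems*, arXiv preprint (2025).

[GZ4] B. Gui, H. Zhang, *How are pseudo-$q$-traces related to (co)ends?*, arXiv:2508.04532.

[HLZ] Y.-Z. Huang, J. Lepowsky, L. Zhang, *Logarithmic tensor category theory I–VIII*, arXiv:1012.4193 and sequels.

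[Hu] Y.-Z. Huang, *Cofiniteness conditions, projective covers and the logarithmic tensor product theory*, J. Pure Appl. Algebra 213 (2009).

[Li1] H. Li, *The physics superselection principle in vertex operator algebra theory*, J. Algebra 196 (1997).

[Li2] H. Li, *Regular representations of vertex operator algebras*, Commun. Contemp. Math. 4 (2002).

[LL] J. Lepowsky, H. Li, *Introduction to Vertex Operator Algebras and Their Representations*, Birkhäuser, 2004.

[Ly] V. Lyubashenko, *Ribbon abelian categories as modular categories*, J. Knot Theory Ramifications 5 (1996).

[M1] R. McRae, *On rationality for $C_2$-cofinite vertex operator algebras*, arXiv:2108.01898.

[M2] R. McRae, *Deligne tensor products of categories of modules for vertex operator algebras*, arXiv:2304.14023.

[M3] R. McRae, *Rigidity for pivotal braided r-categories of moderate growth and applications to vertex operator algebras*, arXiv:2611.17732.

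[Mi] M. Miyamoto, *Modular invariance of vertex operator algebras satisfying $C_2$-cofiniteness*, Duke Math. J. 122 (2004).

[WY] H. Wang, J. Yang, *Equivalence between rationality and modular invariance under $C_2$-cofiniteness*, arXiv:2610.36565.

[Zh] Y. Zhu, *Modular invariance of characters of vertex operator algebras*, J. Amer. Math. Soc. 9 (1996).
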